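\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1}\quad\emph{#2}\par\smallskip}
\DeclareMathOperator{\genus}{genus}

\title[Compressible one-sided Heegaard splittings]{Compressible one-sided Heegaard splittings of closed orientable $3$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A geometrically compressible one-sided Heegaard splitting of genus $k$ of an irreducible $3$--manifold is shown to be stabilised unless a two-sided incompressible surface of genus at most $k-3$ lifts to the associated double cover. The bound is optimal for every $k\geq 4$. For reducible manifolds, one-sided versions of Haken's lemma and of Gordon's conjecture are proved. The one-sided splittings of the $3$--torus, and of every product of a circle with a closed orientable surface of positive genus, are classified up to isotopy.
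\end{abstract}

\maketitle

\section{Introduction}

Rubinstein \cite{Ru} showed in 1978 that each nonzero class in the second $\Z_2$--homology of a closed orientable $3$--manifold contains a non-orientable surface with handlebody complement. Stabilising such a splitting makes it geometrically compressible, and Bartolini and Rubinstein \cite{BR} asked when compressibility arises only in this way. They proved that it does in $\RP^3$. The same assertion for all non-Haken manifolds appears in their preprint \cite{BR2}, and is proved by Johnson \cite{Jo}. This is the most general earlier result known to us.

Here the question is studied in every closed orientable $3$--manifold. For irreducible manifolds, Theorem~\ref{thm:main} gives a counterpart of the theorem of Casson and Gordon \cite{CG}: a geometrically compressible splitting of genus $k$ is stabilised unless some two-sided incompressible surface of genus at most $k-3$ lifts to the double cover determined by the splitting. Thus surfaces that do not lift, and surfaces of larger genus, are no obstruction. The bound $k-3$ is attained for every $k\geq 4$ (Proposition~\ref{prop:sharp}). One might hope that, conversely, a surface that lifts always produces a compressible splitting that is not stabilised. Proposition~\ref{prop:converse} disproves this. We do not obtain a necessary and sufficient condition for all compressible splittings to be stabilised, but Corollary~\ref{cor:iff} gives one for a stronger property.

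For reducible manifolds, a one-sided splitting decomposes along any prescribed system of essential spheres (Theorem~\ref{thm:haken}), and its factors are unique up to moving stabilisations between them (Theorem~\ref{thm:factor}). In particular, a connected sum is stabilised only if a summand is. The two-sided case of this last statement is Gordon's conjecture, proved by Bachman \cite{Ba} and by Qiu and Scharlemann \cite{QS}.

Finally, a one-sided splitting of $B\times S^1$, with $B$ closed and orientable of positive genus, is determined up to isotopy by its genus and homology class (Theorem~\ref{thm:product}). This carries the uniqueness found in $\RP^3$ over to a family of Haken manifolds. The two-sided counterparts are due to Boileau and Otal \cite{BO} and to Schultens \cite{Sch1}.

The method is to rebuild a splitting from any surface to which it compresses, together with a two-sided splitting of the exterior of that surface. Johnson \cite{Jo} used this idea when the exterior is a handlebody. The general case rests on Scharlemann's strong Haken theorem \cite{Sc}, and the uniqueness of factors rests on its sequel by Freedman and Scharlemann \cite{FS}.

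\section{One-sided Heegaard splittings}

We work in the PL category. The $3$--manifold $M$ is closed and oriented, and is connected unless it has been obtained by cutting along spheres. Surfaces in $M$ are closed and embedded, but may be disconnected. The \emph{exterior} $X_G$ of a surface $G$ is the compact manifold obtained by cutting $M$ open along $G$; its boundary double covers $G$. A sphere in $M$ is \emph{essential} if it bounds no ball. The genus of a connected non-orientable surface $K$ is $2-\chi(K)$.

\subsection{Stabilisation and compression}

\begin{defn}
A nonempty surface $K\subset M$ is a \emph{Heegaard surface} if $X_K$ is a union of handlebodies.
\end{defn}

Handlebodies have connected boundary, so $K$ is connected. If its class $[K]\in H_2(M;\Z_2)$ is zero, then $K$ is an ordinary two-sided Heegaard surface. Otherwise $K$ is one-sided, $X_K$ is a single handlebody, and $K$ is called a \emph{one-sided splitting}. Intersection with $K$ modulo $2$ then defines the \emph{associated double cover} of $M$. A connected surface $S$ \emph{lifts} to this cover exactly when every loop on $S$ meets $K$ an even number of times.

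To \emph{stabilise} $K$ is to replace a disc of $K$ by an unknotted punctured torus in a small ball. A Heegaard surface is \emph{stabilised} if it is isotopic to a stabilisation of another. Equivalently, as in \cite{BR}, it has two meridian discs, embedded in $M$, that meet only in one point where their boundaries cross. An \emph{iterated stabilisation} is the result of $n\geq 0$ stabilisations.

A \emph{surgery disc} for a surface $G$ is an embedded disc $D$ with $D\cap G=\partial D$. Write $G_D$ for the result of surgery along $D$, and $\delta_D$ for the short arc crossing $D$ along which $G_D$ is tubed to recover $G$. Call $D$ a \emph{compressing disc} if $\partial D$ bounds no disc in $G$. A surface is \emph{geometrically compressible} if it has a compressing disc, and \emph{geometrically incompressible} if it has neither compressing discs nor sphere components. Put
\[
c(G)=\sum_i\bigl(2-\chi(G_i)\bigr)^2,
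\]
summed over the components of $G$. Surgery along a compressing disc lowers $c$. Any other surgery splits off a sphere and preserves $c$.

\begin{defn}
A surface \emph{compresses to} $G$ if it can be changed into $G$ by isotopies, surgeries along discs, and deletions of sphere components bounding balls whose interiors miss the surface.
\end{defn}

If $M$ is irreducible, every surface with nonzero class compresses to a nonempty geometrically incompressible surface. Indeed, first compress until no compressing disc remains. A ball bounded by a sphere component then contains only sphere components, and these can be deleted, innermost first.

\subsection{Spines}

Let $X$ be a compact oriented $3$--manifold, possibly disconnected and possibly with spheres in its boundary.

\begin{defn}
A \emph{spine} for $X$ is a finite graph $\Gamma\subset X$, meeting $\partial X$ only in vertices of valence one, called its \emph{feet}, such that the complement $H(\Gamma)$ of an open regular neighbourhood of $\partial X\cup\Gamma$ is a union of handlebodies. Spines $\Gamma,\Gamma'$ are \emph{equivalent} if $H(\Gamma)$ and $H(\Gamma')$ are isotopic.
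\end{defn}

So an equivalence class of spines is a two-sided Heegaard splitting of each component of $X$, with all of the boundary on one side. In particular, spines exist. Equivalent spines are related by isotopies and by sliding edges over one another and along $\partial X$, disregarding free edges and subdivisions; see \cite[Section 2]{FS}. If every component of $X$ has boundary, each spine is equivalent to a union of disjoint arcs. A spine is \emph{stabilised} by adding a small unknotted arc or loop.

The following classifications will be needed.

\begin{thm}\label{thm:known}
Every spine for $X$ is equivalent to an iterated stabilisation of
\begin{enumerate}
\item[(a)] the empty spine, if $X$ is a handlebody \textup{(Waldhausen \cite{Wa}, Scharlemann and Thompson \cite{ST})};
\item[(b)] one vertical arc, if $X$ is the product of a closed connected orientable surface with an interval \textup{\cite{ST}};
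\item[(c)] any given system of arcs in $Q\times\{\mathrm{pt}\}$ cutting $Q$ into a disc, if $X=Q\times S^1$ with $Q$ a compact connected orientable surface with nonempty boundary \textup{(Schultens \cite{Sch1,Sch2})}.
\end{enumerate}
\end{thm}

Let $E\subset X$ be a disjoint union of properly embedded discs and spheres. Write $X|E$ for the result of cutting along $E$ and capping the copies of its spheres with balls. A spine $\Gamma$ is \emph{adapted} to $E$ if it misses the discs and crosses each sphere exactly once. Each component of $E$ then meets $H(\Gamma)$ in a disc. Hence $\Gamma$ gives a spine $\Gamma|E$ for $X|E$, whose handlebodies are obtained by cutting $H(\Gamma)$ along these discs.

\begin{thm}[Scharlemann \cite{Sc}]\label{thm:strong}
If no sphere of $E$ bounds a ball, then every spine for $X$ is equivalent to one adapted to $E$.
\end{thm}

In \cite{Sc} this is stated for the splitting surface, which is isotoped to meet each component of $E$ in at most one circle, with all annuli vertical. The passage to spines is described in \cite[Section 2]{FS}. Discs with inessential boundary are allowed.

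The corresponding uniqueness theorem of Freedman and Scharlemann \cite{FS} is used in the following form. Let $T$ be a two-sided Heegaard surface in $X$, and let $E,E'$ be properly isotopic essential discs or spheres, each meeting $T$ in one essential circle. Then $E$ is carried to $E'$ by a finite sequence of moves of three kinds:
\begin{itemize}
\item isotopies through surfaces transverse to $T$;
\item eyeglass twists, which are certain ambient isotopies that return $T$, and each of its sides, to itself;
\item bubble moves, which pass a genus one stabilising summand of $T$ across the disc or sphere.
\end{itemize}

\begin{lem}\label{lem:cut}
Let $E\subset X$ be a disc with essential boundary, or a sphere that bounds no ball. Let $\Gamma,\Gamma'$ be equivalent spines adapted to $E$. Then the equivalence classes of $\Gamma|E$ and $\Gamma'|E$ are related by a finite sequence of the following operations:
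\begin{enumerate}
\item[(i)] applying an orientation-preserving homeomorphism of $X|E$ that is the identity on the boundary;
\item[(ii)] destabilising in one component of $X|E$ and then stabilising in one component.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $X$ is connected. Suppose first that $E$ is a sphere cutting off a punctured ball. Then $X|E=X'\sqcup Z$, where $Z$ is a punctured $3$--sphere and $X'$ is $X$ with those punctures filled. An isotopy of a graph can be made to miss finitely many small balls. So by Waldhausen's theorem \cite{Wa}, a splitting handlebody in $Z$ is determined up to isotopy by its genus. Use (ii) to make this genus zero. The handlebodies in $X'$ then become $H(\Gamma)$ and $H(\Gamma')$, regarded as subsets of $X'$, and these are isotopic.

In all other cases $E$ cannot be isotoped into either side of a splitting, so it meets $\partial H(\Gamma)$ and $\partial H(\Gamma')$ in essential circles. Put $H=H(\Gamma)$, and choose $f$ isotopic to the identity with $f(H(\Gamma'))=H$. The theorem just quoted gives a sequence $E=E_0,\dots,E_n=f(E)$ of moves relative to $\partial H$. Choose homeomorphisms $f_i$ isotopic to the identity with $f_i(E_i)=E$, taking $f_0=\mathrm{id}$ and $f_n=f^{-1}$. Cutting $f_i(H)$ along $E$ gives a sequence of splittings of $X|E$, from that of $\Gamma|E$ to that of $\Gamma'|E$.

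A different choice of $f_i$ alters the $i$th splitting by a homeomorphism $h$ of $(X,E)$ that is isotopic to the identity of $X$. If $E$ is a sphere, $h$ can be made the identity on $\partial X$ by a change in a collar. If $E$ is a disc, then $h|_{\partial X}$ is isotopic to the identity and preserves the essential curve $\partial E$, so it is isotopic to the identity through homeomorphisms preserving that curve. Hence an isotopy of the pair $(X,E)$ makes $h$ the identity near $\partial X\cup E$. In both cases the alteration is of type (i).

A move of either of the first two kinds is realised by a homeomorphism that is isotopic to the identity and preserves $H$. For suitable $f_i$ and $f_{i+1}$ it therefore leaves the splitting of $X|E$ unchanged. A bubble move, for suitable choices, changes it by (ii).
\end{proof}

\subsection{Amalgamation}

Let $G\subset M$ be a surface and $\Gamma$ a spine for $X_G$. By general position, the feet of $\Gamma$ have distinct images in $G$.

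\begin{defn}
The \emph{amalgam} $G[\Gamma]$ is obtained from $G$ by removing a small disc about each foot and adding the frontier of a thin regular neighbourhood $N(\Gamma)\subset X_G$.
\end{defn}

When $\Gamma$ consists of arcs, this is $G$ tubed along those arcs. In a component of the ambient manifold that misses $G$, the amalgam is $\partial N(\Gamma)$.

\begin{lem}\label{lem:amalgam}
\begin{enumerate}
\item[(a)] $G[\Gamma]$ is a Heegaard surface in the class $[G]$. Its isotopy class depends only on $G$ and the equivalence class of $\Gamma$. Stabilising $\Gamma$ in any component stabilises $G[\Gamma]$.
\item[(b)] If $\Gamma$ misses a surgery disc $D$, then $\Gamma\cup\delta_D$ is a spine for $X_{G_D}$, with the same handlebodies as $\Gamma|D$, and $G_D[\Gamma\cup\delta_D]=G[\Gamma]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The amalgam differs from $G$ by $\partial N(\Gamma)$ modulo $2$. Its exterior is obtained from $H(\Gamma)$ and $N(\Gamma)$ by gluing along one disc for each foot, since at a foot $N(\Gamma)$ opens onto the opposite side of $G$. So the exterior is a union of handlebodies.

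Coincidence in $G$ of the images of two feet has codimension two. It can therefore be avoided during any sequence of isotopies and edge slides. Each of these then gives an isotopy of the amalgam, in which the end of a tube moves along the rest of the surface. The last assertion is immediate.

(b) Removing a neighbourhood of $\delta_D$ from $X_{G_D}$ leaves $X_G|D$, and tubing $G_D$ along $\delta_D$ gives $G$.
\end{proof}

\begin{thm}\label{thm:amalgam}
A Heegaard surface $K$ compresses to a nonempty surface $G$ if and only if $K$ is isotopic to $G[\Gamma]$ for some spine $\Gamma$ for $X_G$.
\end{thm}

\begin{proof}
Surgery of $G[\Gamma]$ along a meridian disc of each edge gives a copy of $G$ and small spheres about the interior vertices. This proves one direction.

For the other, start from $K=K[\emptyset]$. It suffices to show that if $K$ is isotopic to $G[\Gamma]$, and $G'$ comes from $G$ by one surgery or deletion, then $K$ is isotopic to an amalgam of $G'$. For a surgery along $D$, adapt $\Gamma$ to $D$ by Theorem~\ref{thm:strong}, move the feet on the opposite side of $G$ off $\partial D$, and apply Lemma~\ref{lem:amalgam}(b).

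For a deletion, write $G=G'\sqcup\partial W$, where the ball $W$ is a component of $X_G$. Let $\Gamma_1$ be the part of $\Gamma$ outside $W$. By Theorem~\ref{thm:known}(a), $K$ is an iterated stabilisation of $G[\Gamma_1]$. Let $\Gamma_2$ be the union of $\Gamma_1$ with the cone in $W$ on its feet in $\partial W$. Then $\Gamma_2$ is a spine for $X_{G'}$ and $G'[\Gamma_2]$ is isotopic to $G[\Gamma_1]$. Stabilising $\Gamma_2$ the appropriate number of times gives the required spine.
\end{proof}

When $X_G$ is a handlebody, Theorems~\ref{thm:amalgam} and~\ref{thm:known}(a) show that $K$ is an iterated stabilisation of $G$. This case is Johnson's \cite[Lemma 2]{Jo}.

\section{One-sided Heegaard splittings of irreducible $3$--manifolds}

The plan is to compress the splitting as far as possible and inspect the exterior of the resulting surface. If it is a handlebody, all the tubes that were removed are trivial. If not, it contains a two-sided incompressible surface.

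\begin{thm}\label{thm:main}
Let $M$ be irreducible, and let $K$ be a geometrically compressible one-sided splitting of genus $k$ that is not stabilised. Then $M$ contains a connected two-sided incompressible surface $S$ that lifts to the associated double cover and satisfies
\[
1\leq\genus(S)\leq k-3 .
\]
Moreover, $K$ compresses to a geometrically incompressible surface disjoint from $S$.
\end{thm}

\begin{proof}
Let $F$ be any geometrically incompressible surface to which $K$ compresses. By Theorem~\ref{thm:amalgam}, $K$ is isotopic to $F[\Gamma]$, where $\Gamma$ consists of $n$ arcs. As $K$ is geometrically compressible, $n\geq 1$, and so
\begin{equation}\label{eq:chi}
\chi(F)=\chi(K)+2n\geq 4-k .
\end{equation}
If $X_F$ were a union of handlebodies, $K$ would be an $n$--fold stabilisation of $F$ by Theorem~\ref{thm:known}(a). Hence some component $Y$ of $X_F$ is not a handlebody. No component of $F$ lies in a ball, so $Y$ is irreducible.

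Take a component $P$ of $\partial Y$, push it into $Y$, and compress it away from $\partial Y$ as far as possible, discarding spheres. What remains is the inner boundary of the characteristic compression body of $P$, so it is incompressible in $Y$. It is nonempty, because $Y$ is irreducible and not a handlebody. Let $S$ be one of its components. Then $1\leq\genus(S)\leq\genus(P)$.

Suppose $S$ has a compressing disc $D$ in $M$, and choose $D$ to meet $F$ in as few circles as possible. There is at least one circle, as $S$ is incompressible in $Y$. A circle innermost in $D$ bounds a disc in $F$, since $F$ is geometrically incompressible. Surgery of $D$ along an innermost subdisc of that disc gives a compressing disc with fewer circles, a contradiction. Thus $S$ is incompressible in $M$. It is disjoint from $F$ and $[F]=[K]$, so it lifts.

In particular $M$ is not $\RP^3$, and being irreducible it contains no projective plane. So every component of $F$ has $\chi\leq 0$. Since $P$ covers a component of $F$ with degree at most two, \eqref{eq:chi} gives $\chi(P)\geq 2\chi(F)\geq 8-2k$. That is, $\genus(P)\leq k-3$.
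\end{proof}

\begin{cor}\label{cor:iff}
Let $M$ be irreducible and $0\neq\alpha\in H_2(M;\Z_2)$. The following are equivalent.
\begin{enumerate}
\item[(a)] No two-sided incompressible surface lifts to the double cover defined by $\alpha$.
\item[(b)] Whenever a splitting $K$ in the class $\alpha$ compresses to a geometrically incompressible surface $F$, the surface $F$ is a splitting and $K$ is an iterated stabilisation of it.
\end{enumerate}
When they hold, every geometrically compressible splitting in the class $\alpha$ is stabilised.
\end{cor}

\begin{proof}
The preceding proof shows that (a) implies (b). Suppose a two-sided incompressible surface $S$ lifts. The class dual to $\alpha$ vanishes on $S$, so $\alpha$ is represented by a surface in $M\setminus S$. Compress this within the irreducible manifold $M\setminus S$ to a geometrically incompressible surface $F$. The innermost disc argument above, with the roles of $F$ and $S$ exchanged, shows that $F$ is geometrically incompressible in $M$. Its exterior contains $S$, so $F$ is not a splitting. Any amalgam $F[\Gamma]$ then violates (b).
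\end{proof}

For example, let $M$ be a circle bundle with nonzero even Euler number over an orientable surface of positive genus, and let $\alpha$ meet the fibre an odd number of times. Then $M$ is Haken, yet (a) holds, because all its two-sided incompressible surfaces are vertical tori.

\begin{prop}\label{prop:sharp}
For every $k\geq 4$, there is an irreducible $M$ that has a geometrically compressible, unstabilised one-sided splitting of genus $k$, and no two-sided incompressible surface of genus less than $k-3$.
\end{prop}

\begin{proof}
A manifold is obtained from a neighbourhood of a one-sided splitting by attaching $2$-- and $3$--handles. So every one-sided splitting has genus at least $\dim H_1(M;\Z_2)$. If this dimension is $k-1$, a splitting of genus $k$ is therefore not stabilised. For $k=4$, take the $3$--torus, with a coordinate torus tubed along a vertical arc of its exterior.

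Now let $g=k-3\geq 2$. Let $M_0$ be the connected sum of $S^1\times S^2$ and $g+1$ copies of $\RP^3$, and let $F\subset M_0$ be the connected sum of the $g+1$ projective planes. The exterior of $F$ is the connected sum of a genus $g$ handlebody with $S^1\times S^2$. It can be described as the double of a handlebody $V$ of genus $g+1$, with a neighbourhood of $g$ petals of a core rose removed from one half. This gives a splitting $V\cup_P C$, where the compression body $C$ has one $1$--handle, and every curve in $P$ that bounds a disc in $C$ also bounds one in $V$.

Let $\mathcal{D}$ be the disc set of $V$ in the curve complex of $P$. There is a homeomorphism $f$ of $P$ with $d(\mathcal{D},f^n\mathcal{D})\to\infty$, by Hempel \cite[Theorem 2.7]{He}; see also \cite{AS}. Choose $n$ so that this distance exceeds $2g$ and $f^n$ acts trivially on $H_1(P;\Z_2)$. Cut $M_0$ along $P$ and reglue by $f^n$, to obtain $M=N(F)\cup X$. By the Mayer--Vietoris sequence,
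\[
\dim H_1(M;\Z_2)=\dim H_1(M_0;\Z_2)=g+2=k-1 .
\]
Tubing $F$ along the core of the $1$--handle of $C$ gives a geometrically compressible splitting of genus $g+3=k$, which is thus not stabilised.

The splitting $P$ of $X$ has distance $d(P)>2g$. Hence $X$ is irreducible with incompressible boundary \cite{CG}, and so $M$ is irreducible and $\partial X$ is incompressible in $M$. By Scharlemann \cite{Sc2}, every connected, orientable, properly embedded, incompressible surface $Q\subset X$ that is not boundary parallel satisfies $d(P)\leq 2-\chi(Q)$.

Suppose $S\subset M$ is a connected two-sided incompressible surface of genus less than $g$, isotoped to meet $\partial X$ minimally. A component $Q$ of $S\cap X$ would be incompressible and not boundary parallel, with $2-\chi(Q)\leq 2-\chi(S)<2g$. So $S$ lies in the twisted $I$--bundle $N(F)$. A closed two-sided incompressible surface there is parallel to the boundary, which has genus $g$. This is a contradiction.
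\end{proof}

The next example shows that condition (a) of Corollary~\ref{cor:iff} is not necessary for compressibility to imply stabilisation.

\begin{prop}\label{prop:converse}
There is a genus two surface bundle $M$ over $S^1$ such that $H_2(M;\Z_2)\cong\Z_2$, the fibre lifts to the unique connected double cover, and every geometrically compressible one-sided splitting of $M$ is stabilised.
\end{prop}

\begin{proof}
Let $\Sigma$ be the closed Riemann surface $y^2=x^5-1$. Put $\zeta=e^{2\pi i/5}$ and $\varphi(x,y)=(\zeta^2x,y)$, and let
\[
M=\Sigma\times[0,1]\,/\,(z,1)\sim(\varphi(z),0).
\]
The quotient $\Sigma/\langle\varphi\rangle$ is a sphere with three cone points of order five. So $\varphi$ acts on $H_1(\Sigma)$ with characteristic polynomial $1+u+u^2+u^3+u^4$, and $H_1(M)\cong\Z\oplus\Z_5$. Thus $[\Sigma]$ is the only nonzero class in $H_2(M;\Z_2)$, and $\Sigma$ lifts.

The manifold $M$ is irreducible and Seifert fibred over this orbifold. A connected two-sided incompressible surface is isotopic to a vertical or horizontal one \cite{Ha2}. It cannot be vertical, as the orbifold has no essential simple closed curve. A horizontal one is a fibre of a fibration over $S^1$, and is isotopic to $\Sigma$ since $b_1(M)=1$.

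Suppose $K$ is geometrically compressible and not stabilised. By Theorem~\ref{thm:main}, it compresses to a geometrically incompressible surface $F$ in $M\setminus\Sigma\cong\Sigma\times(0,1)$. This product embeds in $S^3$, so $F$ is two-sided. Hence $F$ consists of parallel copies of $\Sigma$, odd in number. If there is more than one, Theorems~\ref{thm:amalgam} and~\ref{thm:known}(b) show that $K$ compresses to $F$ with a single vertical tube between two adjacent copies. Those two copies and the tube compress along vertical discs to a sphere that can be deleted. It follows that $K$ compresses to $\Sigma$. So $K$ is an iterated stabilisation of the surface $K_0$ obtained by tubing $\Sigma\times\{0\}$ along an arc $\{p\}\times[0,1]$, where $p$ is any point with $\varphi(p)\neq p$.

It remains to show that $K_0$ is stabilised. For $j\in\Z_5$, let $c_j\subset\Sigma$ be the simple closed curve lying over the short arc of the unit circle from $\zeta^j$ to $\zeta^{j+1}$. Consecutive curves cross once, other pairs are disjoint, and $\varphi(c_j)=c_{j+2}$. Take $p=c_0\cap c_1$, so that $\varphi(p)=c_2\cap c_3$. For $j=0,1$, removing the inside of the tube from $c_j\times[0,1]$ leaves a meridian disc $D_j$ of $K_0$. It meets $\Sigma\times\{0\}$ in arcs of the disjoint curves $c_j$ and $c_{j+2}$, so it is embedded in $M$. The points $p$ and $\varphi(p)$ have been removed, and $c_0\cap c_3=\emptyset$. Hence $D_0\cap D_1$ is the single crossing $c_1\cap c_2$. So $K_0$, and therefore $K$, is stabilised, a contradiction.
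\end{proof}

\section{One-sided Heegaard splittings of connected sums}

A summand of a one-sided splitting may be two-sided, so Heegaard surfaces of both kinds are allowed in this section.

\begin{thm}\label{thm:haken}
Given disjoint essential spheres in $M$, any Heegaard surface $K$ can be isotoped to meet each of them in exactly one circle.
\end{thm}

\begin{proof}
Surger $K$ repeatedly along innermost discs in the spheres, to obtain a surface $G$ disjoint from them. By Theorem~\ref{thm:amalgam}, $K$ is isotopic to some $G[\Gamma]$. By Theorem~\ref{thm:strong}, $\Gamma$ may be taken to cross each sphere once.
\end{proof}

Suppose a sphere $S$, essential or not, meets $K$ transversely in one circle. Cutting along $S$ and capping with standard ball--disc pairs gives a surface $K|S$ in $M|S$. Its exterior is homeomorphic to $X_K$ cut along two discs, so it is a Heegaard surface in each component of $M|S$. Call this operation a \emph{reduction}. If $S$ misses $G$ and $\Gamma$ is adapted to $S$, then
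\begin{equation}\label{eq:sphere}
G[\Gamma]\,|\,S=G[\Gamma|S].
\end{equation}

\begin{defn}
A \emph{factorisation} of $(M,K)$ is a sequence of reductions ending with pairs $(N_1,L_1),\dots,(N_r,L_r)$, the \emph{factors}, in which each $N_i$ is connected and irreducible.
\end{defn}

Factorisations exist by Theorem~\ref{thm:haken}. Summands $S^1\times S^2$ disappear under reductions along non-separating spheres.

Let $\mathcal{A}$ be the set of finite unordered lists of pairs $(N,L)$, with $L$ a Heegaard surface in an irreducible manifold $N$, modulo the following operations:
\begin{itemize}
\item replacing an entry by its image under an orientation-preserving homeomorphism;
\item inserting or deleting an entry $(S^3,S^2)$;
\item destabilising one entry and then stabilising one entry.
\end{itemize}
This is a commutative monoid under concatenation, written $+$. Stabilising an entry adds the class $t$ of the genus one splitting of $S^3$.

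\begin{thm}\label{thm:factor}
All factorisations of a Heegaard surface $K\subset M$ give the same element $\Phi(K)$ of $\mathcal{A}$.
\end{thm}

The idea is to compress $K$ until a sphere lies in the exterior, where the two-sided theory applies, and to show that the order of the compressions is immaterial. The induction follows the pattern of the diamond lemma. Step~3 is in the spirit of Bachman's treatment of critical surfaces and essential spheres \cite{Ba}.

\begin{proof}
By Waldhausen's theorem \cite{Wa}, reduction along an inessential sphere replaces $(M,K)$ by a pair $(M,K')$ and a standard splitting of $S^3$ of some genus $n$, where $K$ is the $n$--fold stabilisation of $K'$. This proves the theorem for irreducible $M$.

Let $M$ be reducible, and assume the theorem for manifolds with fewer prime summands. For an essential sphere $S$, this defines $\Phi$ on Heegaard surfaces in $M|S$, by summing over components. There $\Phi$ is invariant under reductions and orientation-preserving homeomorphisms, and stabilisation adds $t$.

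It is enough to show that $\Phi(K|S)$ has the same value $\Psi(K)$ for all essential spheres $S$ meeting $K$ in one circle. Indeed, stabilising away from $S$ shows that stabilisation adds $t$ to $\Psi$. In any factorisation, the reductions preceding the first essential one split off $3$--spheres of some total genus $n$, and leave a surface $K'$ whose $n$--fold stabilisation is $K$. The factorisation therefore gives $\Psi(K')+nt=\Psi(K)$.

\medskip\noindent\textbf{Claim}\quad
\emph{To each nonempty surface $G\subset M$ and equivalence class of spines $\Gamma$ for $X_G$, one can assign $v(G,\Gamma)\in\mathcal{A}$ so that:}
\begin{enumerate}
\item[(V1)] \emph{$v(G,\Gamma)=\Phi(G[\Gamma]|S)$ whenever $S$ is an essential sphere of $M$ that misses $G$ and $\Gamma$ is adapted to $S$;}
\item[(V2)] \emph{$v(G,\Gamma)=v(G_D,\Gamma\cup\delta_D)$ whenever $\Gamma$ misses a surgery disc $D$;}
\item[(V3)] \emph{$v$ is invariant under orientation-preserving homeomorphisms of $M$, and stabilising $\Gamma$ in any component adds $t$.}
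\end{enumerate}

\medskip
Granting the Claim, let an essential sphere $S$ meet $K$ in one circle, and let $D$ be a disc that this circle bounds in $S$. Then $K_D$ misses $S$, and $\delta_D$ crosses $S$ once. So
\[
\Phi(K|S)=v(K_D,\delta_D)=v(K,\emptyset),
\]
which does not depend on $S$, as required.

The Claim is proved by induction on $c(G)$. A \emph{test surface} for $G$ is a compressing disc, or an essential sphere of $M$ disjoint from $G$. Given a test surface $E$, use Theorem~\ref{thm:strong} to choose $\Gamma$, within its class, adapted to $E$. Set
\[
v_E=\begin{cases}
v(G_E,\Gamma\cup\delta_E)&\text{if $E$ is a disc,}\\
\Phi(G[\Gamma]|E)&\text{if $E$ is a sphere.}
\end{cases}
\]
The first value is already defined, since $c(G_E)<c(G)$.

\step{1}{The value $v_E$ does not depend on the adapted spine.}

By Lemma~\ref{lem:amalgam} and \eqref{eq:sphere}, $v_E$ is a function of the class of the spine $\Gamma|E$ for $X_G|E$. So it suffices to consider the two operations of Lemma~\ref{lem:cut}. A homeomorphism of type (i) extends by the identity to a homeomorphism of $(M,G_E)$ if $E$ is a disc, and of $(M|E,G)$ if $E$ is a sphere. It preserves the value, by (V3) for $G_E$ or by the invariance of $\Phi$. Two spines related by (ii) are stabilisations of a common spine. Each then has the value of that spine plus $t$.

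It follows also that $v_E$ is unchanged when $E$ is moved by an isotopy of $M$ that preserves $G$, since such an isotopy preserves the class of $\Gamma$.

\step{2}{If $E$ and $E'$ are disjoint test surfaces, then $v_E=v_{E'}$.}

Choose $\Gamma$ adapted to $E\cup E'$. If both are spheres, both values equal $\Phi(G[\Gamma]|(E\cup E'))$. If both are discs, then (V2) for $G_E$ and for $G_{E'}$ shows that both values equal $v((G_E)_{E'},\Gamma\cup\delta_E\cup\delta_{E'})$. If $E$ is a disc and $E'$ a sphere, then (V1) for $G_E$ gives
\[
v_E=\Phi\bigl(G_E[\Gamma\cup\delta_E]\,|\,E'\bigr)=\Phi\bigl(G[\Gamma]\,|\,E'\bigr)=v_{E'} .
\]

\step{3}{Test surfaces exist, and they all give the same value.}

Fix a base point on each sphere component of $G$. Let $S$ be an essential sphere transverse to $G$ and missing the base points. Each circle $\gamma$ of $S\cap G$ that is inessential in $G$ bounds a unique disc $\Delta_\gamma\subset G$ without base points. Any two of these discs are disjoint or nested. Surger $S$ along all of them, innermost first. Explicitly, in a thin $I$--bundle neighbourhood of $G$, replace $\gamma\times[-\epsilon_\gamma,\epsilon_\gamma]$ by $\Delta_\gamma\times\{\pm\epsilon_\gamma\}$, with inner circles given greater heights $\epsilon_\gamma$.

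The result is a union of spheres $S^*$, well defined up to isotopy preserving $G$. It meets $G$ only in circles essential in $G$. At least one of its components is essential, since surgery on an essential sphere cannot produce two inessential spheres. Thus $S^*$ contains a test surface: an innermost disc if $S^*$ meets $G$, and an essential component otherwise.

If $S_1,S_2$ are two such spheres and are disjoint, the surgeries can be made simultaneously, so that $S_1^*$ and $S_2^*$ are disjoint. By Step~2, every test surface in $S_1^*$ has the same value as every test surface in $S_2^*$. Applying this to $S$ and a parallel copy shows that all test surfaces in $S^*$ have a common value $w(S)$. It also shows that $w$ agrees on disjoint spheres.

Any two essential spheres $S,S'$ are joined by a chain of essential spheres in which consecutive members are disjoint. To see this, replace $S'$ by a parallel copy transverse to $S$. If they meet, surger $S'$ along an innermost disc of $S$. One of the resulting spheres is essential; it can be pushed off $S'$, and it meets $S$ in fewer circles. Repeat. The chain may be put in general position with respect to $G$, so $w$ is constant.

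A test sphere $E$ satisfies $E^*=E$, so $v_E=w(E)$. A test disc $E$ lies in a ball, so some essential sphere $S$ misses it. The curve $\partial E$ is essential in $G$ and misses $S\cap G$, so it misses every $\Delta_\gamma$. Hence $S^*$ can be taken disjoint from $E$, and $v_E=w(S)$ by Step~2.

\medskip
Define $v(G,\Gamma)$ to be the common value. Do this for all surfaces of the complexity under consideration. Then (V1) holds by definition, and so does (V2) for compressing discs. Property (V3) follows from the same property of $\Phi$ and of surfaces of lower complexity, on placing the stabilisation away from a test surface.

\step{4}{Property \textup{(V2)} holds when $\partial D$ bounds a disc $\Delta\subset G$.}

Here $c(G_D)=c(G)$. Take a test surface $E$ for $G$. If it is a disc, move $\partial E$ off $\Delta$ by an isotopy preserving $G$. Now surger $E$ along innermost discs of $D$, each time keeping the disc component or an essential sphere. This makes $E$ disjoint from $D$, and so a test surface for $G_D$ as well.

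The given spine $\Gamma$ misses $D$. Apply Theorem~\ref{thm:strong} in $X_G|D$ to adapt it to $E$. The isotopies and slides can be chosen so that the feet avoid the two copies of $D$. They therefore preserve both the class of $\Gamma$ in $X_G$ and the class of $\Gamma\cup\delta_D$ in $X_{G_D}$.

If $E$ is a sphere, both sides of (V2) equal $\Phi(G[\Gamma]|E)$. If $E$ is a disc, then
\[
v(G,\Gamma)=v(G_E,\Gamma\cup\delta_E)=v\bigl((G_E)_D,\Gamma\cup\delta_E\cup\delta_D\bigr)=v(G_D,\Gamma\cup\delta_D).
\]
The outer equalities hold by definition, and the middle one is (V2) for $G_E$. This completes the proof of the Claim and of the theorem.
\end{proof}

\begin{cor}\label{cor:gordon}
Let $K_1\subset M_1$ and $K_2\subset M_2$ be Heegaard surfaces, each one-sided or two-sided. Then $K_1\#K_2\subset M_1\#M_2$ is stabilised if and only if $K_1$ or $K_2$ is stabilised. The factors of an unstabilised Heegaard surface, other than copies of $(S^3,S^2)$, are unique up to order and orientation-preserving homeomorphism.
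\end{cor}

\begin{proof}
Fix a factorisation of a Heegaard surface $K$. If a factor is stabilised, its stabilising ball can be moved off the capping balls by an isotopy preserving the factor surface. So $K$ is stabilised.

If no factor is stabilised, the third operation defining $\mathcal{A}$ can never be applied to the list of factors. Every list representing $\Phi(K)$ then has the same entries, apart from copies of $(S^3,S^2)$. In particular $\Phi(K)$ is not of the form $\Phi(K')+t$, so $K$ is not stabilised.

Thus $K$ is stabilised exactly when one of its factors is, and otherwise the factors are unique. Now combine factorisations of $K_1$ and $K_2$ into one of $K_1\#K_2$.
\end{proof}

\section{One-sided Heegaard splittings of $B\times S^1$}

Let $B$ be a closed connected orientable surface of genus $b\geq1$. Jaco \cite{Ja} proved that a connected geometrically incompressible surface in $B\times S^1$ is isotopic either to a vertical torus or to a surface that covers $B$ under projection. In particular it is orientable. So every one-sided splitting of $B\times S^1$ is geometrically compressible, and a splitting compresses to many different surfaces. The approach is to choose the simplest of them, and then to compare the remaining choices.

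\begin{thm}\label{thm:product}
For each nonzero $\alpha\in H_2(B\times S^1;\Z_2)$, there is a one-sided splitting $K_\alpha$ such that every one-sided splitting in the class $\alpha$ is isotopic to an iterated stabilisation of $K_\alpha$. The genus of $K_\alpha$ is $2b+2$ if $\alpha$ meets $\{\mathrm{pt}\}\times S^1$ an odd number of times, and $4b$ otherwise.
\end{thm}

\begin{proof}
The following observation is used twice. Suppose $A$ is an embedded annulus with $A\cap F=\partial A$, and $\Gamma$ is a spine for $X_F$ consisting of arcs, one of which is a spanning arc of $A$. Then $F[\Gamma]$ compresses to the surface obtained from $F$ by surgery along $A$. Indeed, first remove the other tubes, and then surger along the disc formed by the part of $A$ outside the remaining tube.

Let $K$ be a splitting in the class $\alpha$. Among the geometrically incompressible surfaces to which $K$ compresses, choose $F$ with $-\chi(F)$ least and, subject to this, with fewest components. By an innermost disc argument each component is geometrically incompressible, so $F$ is two-sided by Jaco's theorem. After isotopy it is therefore vertical or horizontal \cite{Ha2}.

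\step{1}{The vertical case.}

For a nonempty system $m\subset B$ of disjoint essential curves, let $K(m)$ be the amalgam of $m\times S^1$ with horizontal arcs that cut each component of $B\setminus m$ into a disc. By Theorems~\ref{thm:amalgam} and~\ref{thm:known}(c), any splitting that compresses to $m\times S^1$ is an iterated stabilisation of $K(m)$.

Let $a$ be an arc that meets $m$ only in its endpoints and does not separate its component of $B\setminus m$. Let $m_a$ be the result of band surgery on $m$ along $a$. The arc $a$ can be included among the horizontal arcs. So the observation, applied to $a\times S^1$, shows that $K(m)$ compresses to $m_a\times S^1$.

Suppose $F=m\times S^1$. If $m$ is disconnected, take $a$ to join two different components. Then $m_a$ has fewer components. If the new curve is inessential, its torus can be compressed and deleted. Either way the choice of $F$ is contradicted. So $m$ is a single curve, and it is non-separating since $\alpha\neq0$.

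Whenever $B\setminus m$ is connected there are $2b-1$ arcs, so $K(m)$ has genus $4b$. Consequently, if $B\setminus(m\cup a)$ and $B\setminus m_a$ are both connected, then $K(m)$ is an iterated stabilisation of $K(m_a)$ with the same genus. The two are therefore isotopic.

Now consider trivalent graphs $Y\subset B$ whose complement is an open disc. Inclusion gives $H_1(Y;\Z_2)\cong H_1(B;\Z_2)$. So $Y$ contains a unique system of disjoint curves $m(Y)$ with $[m(Y)\times S^1]=\alpha$, and $B\setminus m(Y)$ is connected. Every non-separating curve in this class is $m(Y)$ for some $Y$. Any two such graphs are related by isotopies and Whitehead moves, as they are dual to one-vertex triangulations \cite{Ha1}.

Let $Y'$ come from $Y$ by a Whitehead move on an edge $e$. Of the four half-edges adjacent to $e$, the system $m(Y)$ uses none, two or all four. In the first two cases $m(Y')$ is isotopic to $m(Y)$. In the last, $e$ is not in $m(Y)$, the complement of $m(Y)\cup e$ is connected, and $m(Y')=m(Y)_e$. In all cases $K(m(Y))$ is isotopic to $K(m(Y'))$. So, for a non-separating curve $m$, the isotopy class of $K(m)$ depends only on $\alpha$.

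\step{2}{The horizontal case, for $b\geq2$.}

Suppose $F$ covers $B$ with degree $d$. Its exterior is a union of products, whose interval fibres lie in the circles $\{\mathrm{pt}\}\times S^1$. By Theorems~\ref{thm:amalgam} and~\ref{thm:known}(b), $K$ is an iterated stabilisation of $F$ tubed along one such interval in each product.

The holonomy of the covering $F\to B$ preserves the cyclic order on a circle, so it is a homomorphism $\pi_1(B)\to\Z/d$. This lifts to an integral class, which is a multiple of the class dual to a non-separating simple closed curve. As $b\geq2$, there is a one-holed torus $B'\subset B$ missing this curve. Over $B'$, the surface $F$ consists of $d$ separate sheets.

If $d\geq2$, place one of the tubes between two consecutive sheets over $B'$, and remove all other tubes. Two compressions along vertical discs now replace these sheets and the tube by the annulus $\partial B'\times I$. The resulting surface has no sphere components and has Euler characteristic $\chi(F)+2$. Further compressions, with spheres discarded, do not lower this. The choice of $F$ is contradicted, so $d=1$.

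Thus $F$ is the graph of a map $B\to S^1$. Its isotopy class is determined by the class $s\in H^1(B;\Z)$ of this map, and $\alpha$ determines $s$ modulo $2$. Write $K(s)$ for the graph with one vertical tube. It has genus $2b+2$, and $K$ is an iterated stabilisation of it.

Let $\gamma\subset B$ be a non-separating simple closed curve, with dual class $\gamma^*$ and annular neighbourhood $\gamma\times J$. Isotope $F$ to be level over this neighbourhood. In the cross-section $J\times S^1$, where $F$ is $J\times\{\mathrm{pt}\}$, take an arc that leaves $F$ upwards, goes once round $S^1$, and returns from below at a different point. Its product with $\gamma$ is an annulus $A$ whose spanning arc is isotopic to the vertical arc of $X_F$. Band surgery in the cross-section gives a single arc winding twice round $S^1$. So surgery of $F$ along $A$ gives, up to isotopy, the graph with class $s\pm2\gamma^*$; both signs can be obtained.

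By the observation, $K(s)$ compresses to this graph. It is therefore an iterated stabilisation of $K(s\pm2\gamma^*)$, and as the genera agree the two are isotopic. The classes $\gamma^*$ generate $H^1(B;\Z)$, so the isotopy class of $K(s)$ depends only on $\alpha$.

\step{3}{Conclusion.}

If $b\geq2$, then $F$ is a graph when $\alpha$ meets $\{\mathrm{pt}\}\times S^1$ an odd number of times, and is vertical otherwise. Steps~1 and~2 give the theorem.

If $b=1$, then $F$ is isotopic to a union of parallel linear tori in the $3$--torus. Given a second splitting in the class $\alpha$, let $F'$ be the surface chosen for it. Two rational planes contain a common rational line, so $F$ and $F'$ are both vertical for some product structure. By Step~1, the two splittings are iterated stabilisations of the same splitting of genus $4$.
\end{proof}

\end{document}
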